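# LEARNING AN OPTIMAL POLICY FROM BATCH DATA BY CLASSIFICATION, WITHOUT BELLMAN COMPLETENESS

Claude

*Autonomous unpublished manuscript*

A basic task in batch reinforcement learning is to find a nearly optimal policy when all that is known about a large function class is that it contains the optimal action-value function. With well-spread data, a sample size logarithmic in the size of the class suffices. However, the known procedures enumerate the class, and no reduction to supervised learning has been available. We give such a reduction. At each step the state and action are condensed into two scores, the current fit and one member of the class, and the fit is corrected on a region of the resulting plane. The region is found by weighted classification, and the number of classification problems does not depend on the size of the class. The method remains valid when only the optimal state values and an optimal policy are modelled correctly. We also show that least squares cannot replace classification: an algorithm that searches the class by least squares may need a number of calls exponential in the logarithm of the class size.

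*AMS subject classifications.* Primary 68Q32; secondary 62G08, 90C40.
*Key words and phrases.* Batch reinforcement learning, dimension reduction, oracle efficiency, realizability.

**1. Introduction.** Many sequential decision rules have to be learned from existing records, with no further experiments. The records are i.i.d. copies of $(X,R,S')$, where $X=(S,A)$ is a state and an action drawn from a distribution $\mu$, $R$ is the reward and $S'$ is the next state. The state is usually too complex to be tabulated, so the optimal action-value function $Q^*$ is modelled by a working class $\mathcal G$. The assumption $Q^*\in\mathcal G$ is called realizability. Since $\mathcal G$ is typically exponentially large, a cost polynomial in $\log|\mathcal G|$ is affordable, while a pass through all its members is not.

Our aim is to learn a nearly optimal policy under realizability, searching $\mathcal G$ only through a supervised learning routine. The usual method of this kind is fitted value iteration, which regresses Bellman backups on $\mathcal G$ by least squares. Its guarantees require $\mathcal G$ to be nearly closed under backups, a much stronger property called Bellman completeness [Munos and Szepesvári (2008), Chen and Jiang (2019)]. Otherwise each regression may multiply the error inherited from the previous one. Under the usual concentrability condition, realizability is insufficient even with unlimited computation [Foster, Krishnamurthy, Simchi-Levi and Xu (2022)]. Under the stronger coverage condition of Munos (2003), Xie and Jiang (2021) proved that it is statistically sufficient. Their procedure compares every pair of members of $\mathcal G$, and they identified its computational cost as a limitation.

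To our knowledge, this limitation has not been removed. The later procedures of Zhang and Jiang (2021), Jia, Rakhlin, Sekhari and Wei (2024), Liu et al. (2025) and van der Laan, Syrgkanis and Kallus (2026) are also pairwise tournaments. Other approaches assume a weakened form of completeness [Zanette (2023)] or model density ratios [Zhan et al. (2022), van der Laan and Kallus (2025)].

We remove the enumeration under the statistical assumptions of Xie and Jiang. The least-squares step of value iteration is replaced by a fit that does not amplify the inherited error, and this fit is computed by weighted binary classification. For accuracy $\varepsilon$, discount factor $\gamma$ and coverage constant $C$, we need $O(C(1-\gamma)^{-4}\varepsilon^{-1})$ classification calls. The sample size is no larger, up to logarithms, than in their theorem. We then weaken realizability, so that the values of suboptimal actions need not be modelled. Finally, we prove that no reduction to least squares is possible, even with two actions and $\gamma=1/2$.

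The construction resembles an idea that Zeng (2004) used for dependent censoring. He replaced many covariates by the two scores of two working models, and smoothed only in that plane; the result is valid if either model is right. Our two scores are the current fit and a member of $\mathcal G$. A correction in their plane is useful whichever member suggests it. If the member is right and suggests no correction, then the fit must be close to it.

Several ingredients are borrowed. Xie and Jiang (2021) already grouped state–action pairs by the values of two candidates. Gordon (1995) showed that nonexpansive fits stabilize value iteration. Repeated correction with squared error as a potential comes from multicalibration [Hébert-Johnson, Kim, Reingold and Rothblum (2018)]. Roth, Tolbert and Weinstein (2023) applied such corrections where two predictors disagree. Amortila, Cao and Krishnamurthy (2024) used disagreement regions, in a minimax problem over pairs, to control misspecification under covariate shift. What we add is that these corrections propagate error with constant exactly one, which lets the discount factor produce a contraction. The closest negative result is that of Golowich, Moitra and Rohatgi (2024), who separated online exploration from regression. Our lower bound involves no exploration.

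Section 2 describes the procedure, and Section 3 states its properties and the lower bound. Section 4 works out the example behind the lower bound, and Section 5 discusses limitations. The longer proofs are in the Appendix.

**2. Estimation.** The state space is countable, and the action set $\mathcal A$ is finite with at least two elements. Rewards lie in $[0,1]$, $P$ is the transition kernel, $d_0$ is the initial distribution and $\gamma\in[0,1)$. We normalize values to $[0,1]$, so a policy $\pi$ has value
$$J(\pi)=(1-\gamma)E^\pi\sum_{h\ge0}\gamma^hR_h.$$
For a function $f(s,a)$, let $V_f(s)=\max_af(s,a)$, and let $\pi_f(s)$ be the first maximizing action. The Bellman operator is
$$(\mathcal Tf)(x)=E[(1-\gamma)R+\gamma V_f(S')\mid X=x].$$
Its unique bounded fixed point is $Q^*$. We write $V^*=V_{Q^*}$, and $\pi^*$ denotes a deterministic policy that is greedy for $Q^*$. The class $\mathcal G$ is finite and its members take values in $[0,1]$.

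The procedure uses a coverage constant $C$, a number of iterations $K$ and a logarithmic factor $L$, all specified in Section 3. Put
$$b_k=\Big(\frac{1+\gamma}2\Big)^k,\qquad \eta_k=\frac{(1-\gamma)b_k}{12},$$
so that $b_{k+1}=\gamma b_k+6\eta_k$. We start from $f_0=0$ and obtain $f_{k+1}$ from $f_k$ as follows.

*Step* 1. Define the response and the constants
$$Y=(1-\gamma)R+\gamma V_{f_k}(S'),\qquad \eta=\eta_k,\qquad d=\gamma b_k+\eta,\qquad t=d+3\eta.$$
These stay fixed during Steps 2–4. Initialize the current fit at $f=f_k$.

*Step* 2. Each $g\in\mathcal G$ condenses $x$ into the two-dimensional covariate $(f(x),g(x))$. We use two half-planes of this covariate,
$$B_+(g)=\{x:f(x)-g(x)\ge t\},\qquad B_-(g)=\{x:g(x)-f(x)>t\}.$$
We also use $B_0=\{(s,a):a=\pi_f(s)\}$. The sets $B_+(g)$ and $B_0$ carry the sign $\sigma=1$, and the sets $B_-(g)$ carry $\sigma=-1$.

*Step* 3. Take $n=\lceil12CL/\eta^2\rceil$ unused observations, with empirical measure $\mathbf P_n$. Among the signed sets of Step 2, find one that maximizes
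$$D_n(\sigma,B)=\mathbf P_n\big[I_{X\in B}\{\sigma(f(X)-Y)-2\eta\}\big].$$
This takes two problems of the form
$$\text{maximize}\quad\sum_{i=1}^nc_iI\{g(X_i)>\tau_i\}\quad\text{over }g\in\mathcal G.\tag{2.1}$$
For $B_-$, use $\tau_i=f(X_i)+t$ and $c_i=Y_i-f(X_i)-2\eta$. For $B_+$, pass to complements and use $\tau_i=f(X_i)-t$ and $c_i=Y_i-f(X_i)+2\eta$. Problem (2.1) is binary classification with labels $\operatorname{sgn}c_i$, weights $|c_i|$ and offsets $\tau_i$.

*Step* 4. If the maximum is at most $\eta/(2C)$, stop and set $f_{k+1}=f$. Otherwise replace $f$ by $f-\sigma\eta I_B$, truncated to $[0,1]$, and return to Step 2. In any case, stop after $T_k=\lfloor2C/\eta_k^2\rfloor+1$ rounds.

*Step* 5. After the iterations $k=0,\ldots,K-1$, report $\hat\pi=\pi_{f_K}$.

The fit need not belong to $\mathcal G$. It is stored as a list of corrections. Evaluating it at all actions of a state takes $O(|\mathcal A|)$ operations and evaluations of members of $\mathcal G$ per correction.

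**3. Main results.** We use the following conditions. The last two are alternatives, and $\zeta\ge0$ measures misspecification.

ASSUMPTION 3.1. *For all $s,a,s'$,*
$$\mu(a|s)\ge1/C_A,\qquad P(s'|s,a)\le C_S\,\mu(s'),\qquad d_0(s)\le C_S\,\mu(s).$$
*The product $C=C_SC_A$ is known.*

ASSUMPTION 3.2. *A routine is available that solves* (2.1), *and the function it returns can be evaluated at any point.*

ASSUMPTION 3.3. *Some $g^*\in\mathcal G$ satisfies $\|g^*-Q^*\|_\infty\le\zeta$.*

ASSUMPTION 3.4. *There are $g^+,g^-\in\mathcal G$ such that, pointwise,*
$$g^+\ge Q^*-\zeta,\quad V_{g^+}\le V^*+\zeta,\qquad g^-\le Q^*+\zeta,\quad V_{g^-}\ge V^*-\zeta.$$

REMARK 3.1. Assumptions 3.1 and 3.3 are those of Xie and Jiang (2021). Assumption 3.3 implies Assumption 3.4, with $g^+=g^-=g^*$. Note also that $C_S\ge1$ and $C\ge2$.

Call a state distribution $\nu$ *covered* if $\nu(s)\le C_S\mu(s)$ for all $s$. The state marginal of $\mu$, the distribution $d_0$, every $P(\cdot|s,a)$ and all their mixtures are covered. For covered $\nu$ and $h\ge0$,
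$$E_\nu\sum_ah(S,a)\le C\,E_\mu h(X).\tag{3.1}$$

3.1. *Properties of a single fit.* The first result concerns regression alone. It holds for any response $Y\in[0,1]$, with $m(x)=E[Y|X=x]$.

THEOREM 3.1. *Run Steps 2–4 from a $[0,1]$-valued function $f^0$, with $d\ge0$, $0<\eta\le1/2$, $t=d+3\eta$ and at most $T=\lfloor2C/\eta^2\rfloor+1$ rounds. With probability at least $1-2T(2|\mathcal G|+1)e^{-L}$, at most $2C\eta^{-2}E_\mu(f^0-m)^2$ corrections are made, and the output $f$ satisfies*
$$E_\mu(f-g-t)_+\le\eta/C\quad\text{for every }g\in\mathcal G\text{ with }m\le g+d,\tag{3.2}$$
$$E_\mu(g-f-t)_+\le\eta/C\quad\text{for every }g\in\mathcal G\text{ with }m\ge g-d,\tag{3.3}$$
$$E_\mu[I_{B_0}(f-m-3\eta)]\le\eta/C.\tag{3.4}$$

REMARK 3.2. Suppose $\|m-g\|_\infty\le d$ for some $g\in\mathcal G$. Then (3.2) and (3.3) give $E_{\mu'}|f-g|\le d+5\eta$ for every distribution $\mu'\le C\mu$. The coefficient of $d$ is one, whatever the size of the shift. Any larger coefficient would destroy the contraction below when $\gamma$ is close to one.

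3.2. *Properties of the policy $\hat\pi$.* We first show that the errors decrease geometrically.

LEMMA 3.1. *Suppose that Assumptions 3.1 and 3.4 hold with $\zeta\le\eta_{K-1}$, and that* (3.2) *and* (3.3) *hold at every iteration. Then, for $0\le k\le K$ and every covered $\nu$,*
$$E_\nu(V_{f_k}-V^*)_+\le b_k,\qquad E_\nu(V^*-V_{f_k})_+\le b_k,\qquad\|\mathcal Tf_k-Q^*\|_\infty\le\gamma b_k.$$

PROOF. The third bound follows from the first two, because
$$(\mathcal Tf_k-Q^*)(x)=\gamma E_{P(\cdot|x)}(V_{f_k}-V^*)$$
and $P(\cdot|x)$ is covered. The first two bounds hold at $k=0$, since $b_0=1$.

Suppose they hold at some $k<K$. The regression function in iteration $k$ is $m=\mathcal Tf_k$, and
$$m\le Q^*+\gamma b_k\le g^++\zeta+\gamma b_k\le g^++d.$$
Thus (3.2) applies to $g^+$. Since $V_{g^+}\le V^*+\zeta$,
$$(V_{f_{k+1}}-V^*)_+(s)\le\zeta+t+\sum_a(f_{k+1}-g^+-t)_+(s,a).$$
By (3.1) and (3.2), the $\nu$-expectation of the right side is at most
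$$\zeta+t+\eta_k\le\gamma b_k+6\eta_k=b_{k+1}.$$
Likewise $m\ge g^--d$, and
$$(V^*-V_{f_{k+1}})_+(s)\le\zeta+t+\sum_a(g^--f_{k+1}-t)_+(s,a).$$
Now (3.1) and (3.3) complete the induction. $\square$

Fix $\varepsilon,\delta\in(0,1)$. Given a target $\beta\in(0,1)$, let $K$ be the first integer with $b_K\le\beta$, and put
$$L=\log\Big\{\frac{2(2|\mathcal G|+1)}{\delta}\sum_{k<K}T_k\Big\}.$$
For both targets used below, $L=O(\log\{|\mathcal G|C/((1-\gamma)\varepsilon\delta)\})$. All implied constants are absolute.

THEOREM 3.2. *Let Assumptions 3.1–3.3 hold with $\zeta\le(1-\gamma)^2\varepsilon/24$, and take $\beta=(1-\gamma)\varepsilon/2$. With probability at least $1-\delta$, we have $J(\pi^*)-J(\hat\pi)\le\varepsilon$, and the procedure uses*
$$O\Big(\frac{C}{(1-\gamma)^4\varepsilon}\Big)\ \text{classification calls}\qquad\text{and}\qquad O\Big(\frac{C^2L}{(1-\gamma)^8\varepsilon^3}\Big)\ \text{observations}.$$
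*The remaining computation is polynomial in these two quantities and $|\mathcal A|$.*

In the same normalization, Xie and Jiang (2021) use $|\mathcal G|^2$ comparisons and $\tilde O(C^2(1-\gamma)^{-8}\varepsilon^{-4}\log(|\mathcal G|/\delta))$ observations. Our procedure also works when no member of $\mathcal G$ is close to $Q^*$.

THEOREM 3.3. *Let Assumptions 3.1, 3.2 and 3.4 hold with $\zeta\le(1-\gamma)^2\varepsilon/(24C)$, and take $\beta=(1-\gamma)\varepsilon/(2C)$. Then the conclusions of Theorem 3.2 hold with*
$$O\Big(\frac{C^3}{(1-\gamma)^5\varepsilon^2}\Big)\ \text{classification calls}\qquad\text{and}\qquad O\Big(\frac{C^6L}{(1-\gamma)^9\varepsilon^4}\Big)\ \text{observations}.$$

For example, suppose we have a finite class $\mathcal V$ of $[0,1]$-valued functions containing $V^*$, and a finite class $\Pi$ of policies containing $\pi^*$. Let $\mathcal G$ consist of the functions $v(s)$ and $v(s)I\{a=\pi(s)\}$, for $v\in\mathcal V$ and $\pi\in\Pi$. Since $0\le Q^*\le V^*$, Assumption 3.4 holds with $\zeta=0$, $g^+=V^*$ and $g^-=V^*I\{a=\pi^*(s)\}$. This proves the following corollary.

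COROLLARY 3.1. *Under Assumption 3.1, if $V^*\in\mathcal V$ and $\pi^*\in\Pi$, an $\varepsilon$-optimal policy can be learned with probability $1-\delta$ from a sample of size polynomial in $C$, $(1-\gamma)^{-1}$, $\varepsilon^{-1}$ and $\log(|\mathcal V||\Pi|/\delta)$. Polynomially many classification calls over the above class suffice.*

REMARK 3.3. This pair of working models is familiar in online learning [Jiang et al. (2017), Dann et al. (2018)]. For batch data under Assumption 3.1, we know of no earlier polynomial sample bound for it, even with unlimited computation.

3.3. *Least squares in place of classification.* Write $\mathcal G=\{g_1,\ldots,g_N\}$. A *least-squares algorithm* is given the data, $N$, $\gamma$, $\mu$ and $d_0$, and learns about $\mathcal G$ through two kinds of calls.

- In an evaluation call, it names $j$ and receives the whole function $g_j$.
- In a regression call, it submits finitely many points $x_i$, real responses $y_i$ and weights $w_i\ge0$. It receives the smallest $j$ minimizing $\sum_iw_i(g_j(x_i)-y_i)^2$.

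The algorithm may be randomized and adaptive, may compute without limit between calls, and may report any policy. Fitted value iteration is of this type, as are its reweighted and residual-fitting variants.

THEOREM 3.4. *There are absolute constants $c>0$ and $N_0$ with the following property. Fix $N\ge N_0$, any sample size $n$, and any least-squares algorithm making at most $N^c$ calls. There is a problem with two actions, $\gamma=1/2$, $C_A=2$, $C_S=128$ and $Q^*\in\{g_1,\ldots,g_N\}$ on which, with probability at least $2/3$, the reported policy satisfies*
$$J(\pi^*)-J(\hat\pi)\ge1/100.$$

On the same problems, Theorem 3.2 attains any fixed accuracy and confidence with $O(\log N)$ observations and a constant number of classification calls.

**4. An example.** Let the states be $1,\ldots,M$ and the actions be $\pm1$. Take $\gamma=1/2$, and let $\mu$ and $d_0$ be uniform. Each state has a hidden label $u(s)\in\{\pm1,\pm9\}$. The labels are drawn independently from the law $\lambda$ with $\lambda(\pm1)=63/128$ and $\lambda(\pm9)=1/128$.

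Put $z=a\,u(s)$. Given $(s,a)$, the reward is Bernoulli with the mean shown in Table 1. Independently, the next state is uniform among the states whose label has the absolute value shown there.

TABLE 1
*The decision process as a function of $z=a\,u(s)$*

| $z$ | $\lambda(z)$ | mean reward | $\lvert u(S')\rvert$ | $Q^*$ |
|---|---|---|---|---|
| $-9$ | $1/128$ | $7/28$ | $1$ | $24/56$ |
| $-1$ | $63/128$ | $15/28$ | $1$ | $32/56$ |
| $1$ | $63/128$ | $13/28$ | $9$ | $34/56$ |
| $9$ | $1/128$ | $21/28$ | $9$ | $42/56$ |

Define
$$g_u(s,a)=\frac{33+a\,u(s)}{56}.$$
Then $V_{g_u}$ equals $34/56$ when $|u|=1$ and $42/56$ when $|u|=9$. The four rows of the table verify $\mathcal Tg_u=g_u$, so $Q^*=g_u$. If each of the two absolute values occurs at $M/128$ or more states, Assumption 3.1 holds with $C_A=2$ and $C_S=128$.

The mean reward is $1/2+(z-2\operatorname{sgn}z)/28$, and
$$E_\lambda[z(z-2\operatorname{sgn}z)]=\tfrac{63}{64}(-1)+\tfrac1{64}(63)=0.\tag{4.1}$$
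Thus the reward is uncorrelated with $Q^*(X)$. If $g_u$ is placed among many functions built from independent labels, a regression of the rewards has no reason to prefer it. Yet the reward is not independent of $Q^*(X)$: on the set $\{Q^*>34/56\}$, its mean is $3/4$. A classifier can detect this set. The proof of Theorem 3.4 shows that adaptive choices of responses and weights do not let least squares do the same.

**5. Discussion.** Under the coverage condition of Xie and Jiang, Bellman completeness is unnecessary for a polynomial reduction to supervised learning. The kind of supervised learning matters, since classification suffices and least squares does not.

The efficiency obtained here is relative to a routine for (2.1). That problem can itself be hard, even for linear classes, and we do not claim a polynomial-time algorithm for every parametric model. In Corollary 3.1 the routine must search jointly over values and policies. The lower bound concerns regression on the values $g(s,a)$; it does not cover routines that minimize losses involving $V_g(s')$.

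We have not tried to minimize the sample size. A fresh batch is used in every round because this keeps the proof short, and reusing the data may improve the powers of $C$ and $\varepsilon^{-1}$. It would also be useful to choose $C$ and the stopping accuracy from the data.

## APPENDIX: PROOFS

PROOF OF THEOREM 3.1. We use Bernstein's inequality in the following form [Boucheron, Lugosi and Massart (2013), Chapter 2]. If $|W-EW|\le2$ and $\operatorname{Var}W\le v$, then, with probability at least $1-2e^{-L}$,
$$|\mathbf P_nW-EW|\le\sqrt{2vL/n}+4L/(3n).$$

Condition on the earlier rounds, so that $f$ and the signed sets are fixed. The variable $W=I_B\{\sigma(f-Y)-2\eta\}$ lies in an interval of length two and has variance at most $4\mu(B)$. Moreover,
$$\sqrt{\frac{8\mu(B)L}n}+\frac{4L}{3n}\le\eta\mu(B)+\frac{3L}{\eta n}\le\eta\mu(B)+\frac\eta{4C}.$$
A union bound over rounds and signed sets shows that, with the stated probability, we always have
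$$E_\mu[I_B\{\sigma(f-m)-3\eta\}]-\frac\eta{4C}\le D_n(\sigma,B)\le E_\mu[I_B\{\sigma(f-m)-\eta\}]+\frac\eta{4C}.\tag{A.1}$$
We work on this event.

When a correction is made, the right inequality gives
$$E_\mu[I_B\{\sigma(f-m)-\eta\}]\ge\eta/(4C).$$
Truncation to $[0,1]$ cannot increase the distance from $m$. Therefore $E_\mu(f-m)^2$ decreases by at least
$$2\eta E_\mu[I_B\,\sigma(f-m)]-\eta^2\mu(B)\ge\frac{\eta^2}{2C}.$$
This proves the bound on the number of corrections. Since $E_\mu(f^0-m)^2\le1$, the stopping test is passed within $T$ rounds.

At that point, the left inequality in (A.1) gives
$$E_\mu[I_B\{\sigma(f-m)-3\eta\}]\le\eta/C\tag{A.2}$$
for every signed set. Taking $B=B_0$ yields (3.4). If $m\le g+d$, then
$$(f-g-t)_+=I_{B_+(g)}(f-g-t)\le I_{B_+(g)}(f-m-3\eta),$$
and (3.2) follows from (A.2). If $m\ge g-d$, then
$$(g-f-t)_+\le I_{B_-(g)}(m-f-3\eta),$$
which gives (3.3). $\square$

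PROOF OF THEOREM 3.2. Apply Theorem 3.1 at each iteration, conditionally on the earlier ones. By the choice of $L$, all its conclusions hold simultaneously with probability at least $1-\delta$. Since $b_{K-1}>\beta$, we have $\zeta\le(1-\gamma)\beta/12\le\eta_{K-1}$. Hence Lemma 3.1 applies with $g^+=g^-=g^*$. Its proof shows that (3.2) and (3.3) apply to $g^*$ at every iteration.

Let $\Gamma(s)=V^*(s)-Q^*(s,\hat\pi(s))\ge0$. Write $V^{\hat\pi}$ and $P^{\hat\pi}$ for the value function and transition kernel of $\hat\pi$. Iterating the identity $V^*-V^{\hat\pi}=\Gamma+\gamma P^{\hat\pi}(V^*-V^{\hat\pi})$ gives
$$J(\pi^*)-J(\hat\pi)=\frac{E_\nu\Gamma}{1-\gamma},\qquad\nu=(1-\gamma)\sum_{h\ge0}\gamma^hd_0(P^{\hat\pi})^h.\tag{A.3}$$
This $\nu$ is covered. Now
$$\Gamma(s)=(V^*-V_{f_K})(s)+(f_K-Q^*)(s,\hat\pi(s)).$$
The first term has $\nu$-expectation at most $b_K$, by Lemma 3.1. With $t$ from the last iteration, the second term is at most
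$$\zeta+t+\sum_a(f_K-g^*-t)_+(s,a).$$
Its expectation is at most $b_K$, by (3.1) and (3.2). Thus $J(\pi^*)-J(\hat\pi)\le2\beta/(1-\gamma)=\varepsilon$.

It remains to count the rounds. By (3.2), (3.3) and $C\ge2$, iteration $k$ gives
$$E_\mu|f_{k+1}-Q^*|\le\zeta+t+2\eta_k/C\le b_{k+1}.$$
Also $E_\mu|f_0-Q^*|\le b_0$. Together with Lemma 3.1, these bounds imply
$$E_\mu(f_k-\mathcal Tf_k)^2\le E_\mu|f_k-\mathcal Tf_k|\le2b_k.$$
So iteration $k$ has at most $1+4Cb_k/\eta_k^2=O(C(1-\gamma)^{-2}b_k^{-1})$ rounds. Each round uses two calls and $O(CL(1-\gamma)^{-2}b_k^{-2})$ observations. For $p\ge1$,
$$\sum_{k<K}b_k^{-p}\le\frac{2\beta^{-p}}{1-\gamma}.\tag{A.4}$$
Taking $p=1$ and $p=3$ gives the two stated bounds. The claim about the remaining computation follows from the last paragraph of Section 2. $\square$

PROOF OF THEOREM 3.3. As before, with probability at least $1-\delta$, Theorem 3.1 applies at every iteration and Lemma 3.1 holds. Write $f=f_K$ and $m=\mathcal Tf_{K-1}$. On the final set $B_0$,
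$$\Gamma=(V^*-V_f)+(f-m)+(m-Q^*).$$
Use Lemma 3.1 for the first and third terms, and (3.4) for the second. This gives
$$E_\mu[I_{B_0}\Gamma]\le b_K+4\eta_{K-1}+\gamma b_{K-1}\le2b_K.$$
Since $\Gamma\ge0$, inequality (3.1) yields $E_\nu\Gamma\le2Cb_K$ for every covered $\nu$. By (A.3), the loss is at most $2C\beta/(1-\gamma)=\varepsilon$.

Iteration $k$ has at most $T_k=O(C(1-\gamma)^{-2}b_k^{-2})$ rounds. The counts follow from (A.4) with $p=2$ and $p=4$. $\square$

For the lower bound, we hide a signal by matching moments, as is done in statistical query lower bounds [Diakonikolas, Kane and Stewart (2017)]. Following Foster et al. (2022), we take the state space so large that no state is observed twice. The next lemma compares the true labels with independent ones.

LEMMA A.1. *Let $U\in\{\pm1,\pm9\}^M$ be random, with coordinates divided into independent blocks of size at most two. Suppose that $EU_s=0$ and $EU_s^2\ge E_\lambda u^2$ for every $s$. Let*
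$$\Psi(u)=\sum_s\psi_s(u_s),\qquad\psi_s(v)=\alpha_sv-\omega_sv^2,\qquad\omega_s\ge0.\tag{A.5}$$
*Then, with $\kappa=2^{19}$, every real $y$ satisfies*
$$\lambda^M(\Psi\ge y)\ge2^{-20}\Pr(\Psi(U)\ge y)^\kappa.$$

PROOF. Assume that $p=\Pr(\Psi(U)\ge y)>0$. Let $\rho_s$ be the law of $U_s$, and let $\rho_s'$ be its law conditional on this event. Write $k_s=\mathrm{KL}(\rho_s'\|\rho_s)$.

The conditional law of $U$ has divergence $\log(1/p)$ from its unconditional law. Divergence from a product measure is at least the sum of the divergences of the blocks, and taking a marginal cannot increase divergence. Hence
$$\sum_sk_s\le2\log(1/p).$$
Also $\sum_sE_{\rho_s'}\psi_s\ge y$.

Put $\Delta_s=\rho_s'-\rho_s$. Pinsker's inequality gives $\|\Delta_s\|_1^2\le2k_s$. We define a law $\lambda_s$ in two cases.

If $\|\Delta_s\|_\infty\le1/256$, let $\lambda_s=\lambda+\Delta_s$. All its masses are at least $1/256$. The moment conditions give $E_\lambda\psi_s\ge E_{\rho_s}\psi_s$, so $E_{\lambda_s}\psi_s\ge E_{\rho_s'}\psi_s$. Furthermore,
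$$\sum_v\frac{\lambda_s(v)^2}{\lambda(v)}\le1+128\|\Delta_s\|_1^2\le e^{256k_s}.$$

Otherwise, let $\lambda_s$ be the point mass at a maximizer of $\psi_s$. Again $E_{\lambda_s}\psi_s\ge E_{\rho_s'}\psi_s$. Here $\|\Delta_s\|_1\ge1/128$, so $k_s\ge2^{-15}$ and
$$\sum_v\frac{\lambda_s(v)^2}{\lambda(v)}\le128\le e^{2^{18}k_s}.$$

Thus $\Lambda=\bigotimes_s\lambda_s$ satisfies
$$E_\Lambda\Psi\ge y,\qquad E_{\lambda^M}(d\Lambda/d\lambda^M)^2\le p^{-\kappa}.$$

We finish with the standard fourth-moment argument. Under $\Lambda$, the variable $W=\Psi-E_\Lambda\Psi$ is a sum of independent centred terms $\xi_s$, all of whose atoms have mass at least $1/256$. So $E\xi_s^4\le256(E\xi_s^2)^2$, and hence $EW^4\le256(EW^2)^2$. If $W$ is not identically zero, the inequalities of Hölder and Cauchy–Schwarz give
$$EW^2/256\le(E|W|)^2=4(EW_+)^2\le4\,EW^2\,\Lambda(W\ge0).$$
Therefore $\Lambda(\Psi\ge y)\ge2^{-10}$, which also holds if $W\equiv0$. Finally,
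$$2^{-20}\le\Lambda(\Psi\ge y)^2\le\lambda^M(\Psi\ge y)\,p^{-\kappa}.\qquad\square$$

PROOF OF THEOREM 3.4. Take $c=2^{-22}$ and $q=\lfloor N^c\rfloor$. We may assume that the algorithm makes at most $q$ calls whatever answers it receives.

Draw $U,u_1,\ldots,u_N$ independently from $\lambda^M$, and draw an independent uniform index $j^*$. The process is that of Section 4 with labels $U$, defined arbitrarily if one of the two absolute values does not occur. The class has $g_{j^*}=g_U$ and $g_j=g_{u_j}$ for $j\ne j^*$. The proof has three parts. We simplify the law of the data, show that the calls are unlikely to reveal $g_U$, and then bound the value of the reported policy.

First, define a modified law $\widetilde{\Pr}$ for $U$ and the data. Choose the $2n$ states $S_i,S_i'$ uniformly without replacement, and choose the actions uniformly. Independently for each $i$:

1. Draw $U(S_i)$ from $\lambda$.
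2. Draw $R_i$ and set $\ell_i=|U(S_i')|$ according to Table 1.
3. Give $U(S_i')$ an independent fair sign.

The other labels are independent draws from $\lambda$. The variables $u_j$ and $j^*$ keep their laws and remain independent of $U$ and the data.

Let $M_\ell=\#\{s:|U(s)|=\ell\}$. On the support of $\widetilde{\Pr}$, the ratio of the original probability to the modified one is
$$\frac{M(M-1)\cdots(M-2n+1)}{M^{2n}}\prod_{i=1}^n\frac{M\lambda(\{\pm\ell_i\})}{M_{\ell_i}}.$$
For fixed $n$, this tends to one in $\widetilde{\Pr}$-probability as $M\to\infty$. Hence, uniformly over events $\mathcal E$,
$$\Pr(\mathcal E)\ge\widetilde{\Pr}(\mathcal E)-o(1).\tag{A.6}$$

Under $\widetilde{\Pr}$ and conditionally on the data, $U$ satisfies the hypotheses of Lemma A.1. The blocks are the pairs $\{S_i,S_i'\}$ and the remaining single states. By (4.1), $E[U(S_i)|A_i,R_i]=0$. The reward has mean $1/2$ given $|U(S_i)|$ and $A_i$, so the conditional second moment of $U(S_i)$ is that of $\lambda$. The label $U(S_i')$ is conditionally symmetric. Since all mean rewards lie in $[1/4,3/4]$, its absolute value is $9$ with conditional probability at least $1/4$. This exceeds $\lambda(\{\pm9\})=1/64$.

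Second, consider a *reference run*. It uses the same data and internal randomness, but its calls are answered from $g_{u_1},\ldots,g_{u_N}$. This run is independent of $j^*$, and it is conditionally independent of $U$ given the data.

For any regression call, the criterion evaluated at $g_u$ equals a constant minus a function $\Psi(u)$ of the form (A.5). Let $y_\Psi$ be the largest value of $\Psi$ such that
$$\lambda^M(\Psi\ge y_\Psi)\ge N^{-1/4}.$$
Put $N'=\lceil N^{3/4}\rceil$. We bound the $\widetilde{\Pr}$-probabilities of three events.

(i) *Either $j^*\le N'$, or $j^*$ is named or returned in the reference run.* This has probability at most $(N'+q)/N$.

(ii) *Some regression call of the reference run has $\max_{j\le N'}\Psi(u_j)<y_\Psi$.* Fix the data, the internal randomness and a sequence of fewer than $q$ indices. Run the algorithm with these indices as the answers to its regression calls, until it makes its next regression call. By then it has evaluated at most $q$ of the $u_j$. Given what it has seen, the others are still independent with law $\lambda^M$. The probability that none of the first $N'$ reaches $y_\Psi$ is therefore at most $(1-N^{-1/4})^{N'-q}$. There are at most $N^q$ sequences, so the event has probability at most
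$$N^q\exp\{-N^{-1/4}(N'-q)\}.$$

(iii) *Some regression call of the reference run has $\Psi(U)>y_\Psi$.* By definition, $\lambda^M(\Psi>y_\Psi)<N^{-1/4}$. Condition on the data and the reference run, and apply Lemma A.1 at the next value of $\Psi$ above $y_\Psi$, if there is one. Summing over calls bounds the probability by
$$q\,(2^{20}N^{-1/4})^{1/\kappa}.$$

These three bounds do not depend on $M$ or $n$, and they tend to zero as $N\to\infty$. Choose $N_0$ so that their sum is at most $1/4$ for $N\ge N_0$.

Outside the three events, the actual run coincides with the reference run, by induction on the calls. Evaluation calls do not name $j^*$, so their answers agree. At a regression call, some $j\le N'<j^*$ has $\Psi(u_j)\ge y_\Psi\ge\Psi(U)$, so the actual answer is not $j^*$. The reference answer is not $j^*$ either. Both answers are therefore the first minimizer among the indices other than $j^*$.

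Third, given the data, the policy reported in the reference run is independent of the signs of $U$ at the $M-2n$ unobserved states. These signs are independent and fair. By Chebyshev's inequality, the probability under $d_0$ that this policy's first action differs from $\operatorname{sgn}U(S_0)$ tends to $1/2$ in probability as $M\to\infty$. Each such action has $V^*-Q^*\ge1/28$. Moreover, every policy satisfies
$$J(\pi^*)-J(\pi)\ge E^\pi[V^*(S_0)-Q^*(S_0,A_0)].$$
So the loss of the reference policy is at least $1/100$ with probability tending to one. The event $\min(M_1,M_9)\ge M/128$, which gives Assumption 3.1, also has probability tending to one.

By (A.6), for large $M$, the original law gives probability at least $2/3$ to the event that Assumption 3.1 holds and the actual loss is at least $1/100$. Averaging over $(U,u_1,\ldots,u_N,j^*)$ shows that some fixed problem has the stated property. $\square$
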